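\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\lq}{\mathfrak{q}}
\begin{document}

\title{Exact Finite-Size Charges and Supersymmetry for Lattice Analogues of $N=2$ Coset Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The central charge and some conformal weights of the lattice analogues of the level-one
grassmannian $N=2$ cosets were obtained in \cite{maas} from the string hypothesis. In this
paper the models are treated at every level $k$ and at finite length $L$, without that
hypothesis. For each Ramond ground state I construct an eigenvalue of the transfer matrix and
compute its derivative under spectral flow. The derivative is exactly $L^2/(L^2-1)$ times the
superconformal prediction, so it gives the central charge and all chiral primary weights at any
length. I also show that the truncated Hamiltonian for $SU(n+1)_k/U(n)$ is the anticommutator
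of a local supercharge with its adjoint, and I determine all its zero-energy states. By
level-rank duality this gives an exactly supersymmetric lattice model for each grassmannian
coset of \cite{maas}.
\end{abstract}

\section{Introduction}

Solvable lattice models for the Kazama-Suzuki cosets \cite{ks}
\begin{equation}
\frac{G_k\times SO_1(2mn)}{H}\,,\qquad G=SU(m+n)\,,\quad H=S(U(m)\times U(n))\,,
\label{coset}
\end{equation}
were introduced in \cite{nick} for $k=1$. The prescription for higher levels is described in
\cite{sw}. With $g=m+n$ and $p=g+k$, the coset has central charge $c=3kmn/p$. The level-one
proposal was tested in \cite{maas} on a twisted periodic chain. There the string hypothesis
was used to extract $c$, and a subset of the weights, from the leading finite-size correction.
The supersymmetry itself was not visible. My aim is to replace this asymptotic test by exact
statements about finite chains. There are two results.

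The first holds for all $k,m,n$ and every length $L$ divisible by $g$. Each Ramond ground
state of (\ref{coset}) determines a twist at which the chain has a level with no finite-size
correction. When the twist is moved by an amount $\theta$ along the spectral flow, the energy
of this level is
\begin{equation}
E(\theta)=Le_\infty+\frac{2\pi v}{L}\,\frac{L^2}{L^2-1}\;2J\theta+o(\theta)\,,\qquad
v=\frac{2p}{g}\,,
\label{main}
\end{equation}
where $J$ is exactly the $U(1)$ charge of that Ramond state in the coset model.

The second concerns $H=S(U(n)\times U(1))$, with $n\geq2$ and any $k$. After the quantum group
truncation of \cite{nick}, and with a diagonal boundary term, the open-chain Hamiltonian equals
$\{{\cal Q},{\cal Q}^\dagger\}$ for an explicit local ${\cal Q}$ with ${\cal Q}^2=0$. This is
eq.~(\ref{susy}) below. The zero-energy states are listed in (\ref{zero}). The coset
(\ref{coset}) is symmetric in $k,m,n$ \cite{ks}, so these chains cover every level-one
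grassmannian with $m+n\geq3$.

\medskip

Since \cite{maas}, Bethe equations have been written for the open chains \cite{open}, and
finite-size corrections of fused models have been computed under string or analyticity
assumptions (see \cite{kns}). Exact results are more limited. Baxter's equation at the
supersymmetric point was solved for spin $\frac12$ in \cite{fsz} and for higher spin in
\cite{motegi}, and I use the same idea of forbidden frequencies. The corresponding point for
$SU(g)$, $k=1$, was studied in \cite{dfzj}. The closest result to (\ref{main}) that I know is
Povolotsky's avalanche current \cite{pov}, which is equivalent to the case $g=2$, $k=1$.

Lattice supersymmetry was found in \cite{fns}, and in \cite{hag} for the $SU(2)$ chains of any
spin. Those are the case $n=1$, the minimal models with $c<3$. I use their formalism of
length-changing supercharges. Meidinger and Mitev \cite{mm} searched the Bethe equations of
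$gl(n|m)$ vertex models for such symmetries and constructed supercharges for certain $sl(n|1)$
chains. The supercharge below can be viewed as a $q$-deformed height version of theirs. To my
knowledge no supercharge has been given for the higher-rank models of \cite{nick,sw}.

\medskip

The lattice model is defined as follows. Set
\[
q=e^{i\gamma}\,,\quad \gamma=\frac{\pi}{p}\,,\quad [a]=\frac{\sin a\gamma}{\sin\gamma}\,,\quad
\psi(r)=\sum_{d=1}^{r-1}\cot d\gamma\,.
\]
Each site carries the $q$-symmetric power $S^kV$ of the vector representation of $U_q(G)$. For
generic $q$ the fused matrix $\check R(u)$ \cite{jimbo} acts on the component of
$S^kV\otimes S^kV$ with Young diagram $(k+t,k-t)$ as
$\prod_{d=t+1}^k\sin(d\gamma-u)/\sin(d\gamma+u)$. The Hamiltonian density is therefore
\begin{equation}
{\cal H}_{12}=\partial_u\check R(0)=e_\infty+2\psi(t+1)\,,\qquad e_\infty=-2\psi(k+1)\,.
\label{density}
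\end{equation}
Both operators are regular at $\gamma=\pi/p$. Let $\tau(u)$ be the row-to-row transfer matrix
built from $\check R$ on $L=g\ell$ sites, with a diagonal twist $M$ of determinant one. The
energy is $E=\partial_u\log\tau(0)$. For $k=1$ and $M=q^{2\rho_H.h}$ this is the chain of
\cite{maas}, up to the sign of $u$. Here $\rho_G$ and $\rho_H$ are the Weyl vectors and $h$
denotes the Cartan generators.

\section{Exact finite-size corrections from the Bethe Ansatz}

I work in the sector of weight zero. For the moment I allow inhomogeneities $\xi_l$ and put
$\phi(u)=\prod_{l=1}^L\sin(u-\xi_l)$. A polynomial of degree $d$ will mean a linear combination
of $e^{i(2r-d)u}$, $0\leq r\leq d$. The shift $f(u)\mapsto f(u-\gamma)$ is denoted by $D$.

The transfer matrices with auxiliary spaces $\Lambda^aV$ commute with each other and with
$\tau$. Once trivial factors are removed, their eigenvalues $t_a(u)$ are polynomials of degree
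$L$, with $t_0=\phi(u)$ and $t_g=\phi(u+k\gamma)$. I take two facts from the literature.
First, for generic $q$, $M$ and $\xi_l$, \emph{every} joint eigenvalue has the nested Bethe
form \cite{kr,fh}
\begin{gather}
{\cal D}\equiv\sum_{a=0}^g(-1)^a\frac{t_a(u)}{\phi(u)}D^a=(1-\lambda_1D)\cdots(1-\lambda_gD)\,,
\label{bethe}\\
\lambda_i(u)=M_{ii}\,\frac{B_{i-1}(u+\gamma)\,B_i(u-\gamma)}{B_{i-1}(u)\,B_i(u)}\,.\nonumber
\end{gather}
Here $B_0=\prod_{b=0}^{k-1}\phi(u+b\gamma)$, $B_g=1$, and $B_i$ is a polynomial of degree
$(g-i)k\ell$. Second, $\tau$ is determined by the fusion relations \cite{kns}:
\begin{equation}
{\cal D}^{-1}=\sum_{r\geq0}T_r(u)D^r\,,\qquad
\tau(u)=T_k(u)\prod_{b=1}^k\frac{\phi(u-(b-1)\gamma)}{\phi(u+b\gamma)}\,.
\label{fusion}
\end{equation}

Let $\Lambda$ be an integrable weight of level $k$, and let $s_1<\dots<s_g$ be the components
of $\Lambda+\rho_G$. They sum to zero, differ by integers, and satisfy $s_g<s_1+p$. I take the
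eigenvalues of $M$, in any order, to be
\[
z_j=q^{2(s_j+\epsilon_j)}\,,\qquad \sum_j\epsilon_j=0\,.
\]

The last factor of (\ref{bethe}) annihilates $M_{gg}^{u/\gamma}B_{g-1}(u+\gamma)$. In the
principal gradation, which leaves the spectrum of the closed chain unchanged, $\check R$ is
invariant under cyclic permutations of the basis of $V$. Hence for each $j$ there is a non-zero
solution of
\begin{equation}
\sum_{a=0}^g(-1)^at_a(u)\,Q_j(u-a\gamma)=0\,,\qquad
Q_j=e^{2i(s_j+\epsilon_j)u}\times(\text{polynomial of degree }k\ell)\,.
\label{baxter}
\end{equation}
The joint spectrum of commuting matrices depends continuously on parameters. By normalizing
$Q_j$ and passing to a convergent subsequence, one sees that (\ref{baxter}) has a non-zero
solution for every joint eigenvalue at all values of the parameters, including $\gamma=\pi/p$.

\bigskip

I now show that for $\epsilon=0$ and all $\xi_l$ the spectrum contains
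\begin{equation}
t_a(u)=\sigma^a\,{\rm e}_a(z)\,\phi(u-a\gamma)\,,\qquad\sigma=(-1)^\ell\,,
\label{trivial}
\end{equation}
where ${\rm e}_a$ is the elementary symmetric function. For these $t_a$, eq.~(\ref{baxter})
becomes a recursion with constant coefficients for $f_j=\phi\,Q_j$:
\begin{equation}
\prod_{i=1}^g(1-\sigma z_iD)\,f_j=0\,.
\label{rec}
\end{equation}

Start from a special chain whose inhomogeneities form $\ell$ groups
$\xi,\xi+\gamma,\dots,\xi+(g-1)\gamma$, with the $\ell$ values of $\xi$ distinct modulo
$\gamma$. By fusion, each group has a one-dimensional subquotient, whose diagram has $g$ rows
of length $k$. The corresponding eigenvalue has
$\lambda_i=M_{ii}\prod_\xi\sin(u-\xi+k\gamma)/\sin(u-\xi)$. At $\gamma=\pi/p$ this equals
$\sigma M_{ii}\,\phi(u-\gamma)/\phi(u)$, which gives (\ref{trivial}). For this chain $f_j$
vanishes at $g$ consecutive points of each set $\xi+\gamma{\bf Z}$. By (\ref{rec}) it vanishes
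on the whole set. Counting zeros, one finds that $f_j$ is a multiple of
$e^{2is_ju}\prod_\xi\sin p(u-\xi)$.

Now move the inhomogeneities slightly and follow this eigenvalue. The solutions of
(\ref{baxter}) were unique, so the normalized $Q_j$ also move slightly. Write $t_a$ as
(\ref{trivial}) plus $\delta_a(u-a\gamma)$, with $\delta_0=\delta_g=0$. Apply to (\ref{baxter})
the projector $P_i=\frac1p\sum_{b=0}^{p-1}(\sigma z_iD)^b$, which selects the eigenvalue
$\sigma/z_i$ of $D$. The result is
\[
P_i(Y_iQ_j)=0\quad\text{for all }i,j\,,\qquad Y_i=\sum_a(-\sigma/z_i)^a\delta_a\,.
\]
For the special chain, and any polynomial $Y$ of degree $L$,
\[
P_i(YQ_j)=\frac{f_j(u)}{p}\sum_{b=0}^{p-1}\Big(\frac{z_i}{z_j}\Big)^b\,
\frac{Y(u-b\gamma)}{\phi(u-b\gamma)}\,.
\]
Suppose this vanishes for all $j$. The residues of the sum at $u=\xi+(g-1)\gamma$ give a
Vandermonde system for the $g$ residues of $Y/\phi$ in that group. So $Y/\phi$ has no poles and
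is constant, and the equation $j=i$ makes the constant zero.

Thus $Y\mapsto(P_i(YQ_j))_j$ is injective for the special chain, and hence for nearby chains.
It follows that all $Y_i$ vanish, and so do all $\delta_a$. Therefore (\ref{trivial}) is a
joint eigenvalue on an open set of inhomogeneities. This condition is the vanishing of minors
analytic in the $\xi_l$, so it holds everywhere.

\bigskip

From now on $\xi_l=0$. Extend the $s_j$ to all integers $j$ by $s_{j+g}=s_j+p$, and put
\[
\zeta=2iu\,,\qquad\kappa=\frac pg\,,\qquad\eta_j=s_j-\kappa\Big(j-\frac{g+1}{2}\Big)\,.
\]
The $\eta_j$ are periodic in $j$ and sum to zero over a period. By (\ref{rec}), $f_j$ contains
only the $L+1$ exponentials $e^{(s_i-\kappa L/2)\zeta}$ with $j\leq i\leq j+L$. It also has a
zero of order $L$ at the origin. This fixes it up to a factor:
\begin{equation}
f_j=e^{-\kappa L\zeta/2}\oint\frac{dx}{2\pi i}\,\frac{e^{\zeta x}}{\prod_{i=j}^{j+L}(x-s_i)}
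=\frac{\zeta^L}{L!}+\cdots\,,
\label{fj}
\end{equation}
where the contour encloses all the poles.

Let $G_j$ be the same expression without the factor $i=j+L$. Since $s_{j+L}-s_j=\kappa L$, one
has
\[
G_{j+1}-G_j=\kappa Lf_j\,,\qquad\partial_\zeta f_j=s_jf_j+\tfrac12(G_j+G_{j+1})\,.
\]
Both $f_j$ and $G_j$ are multiplied by $e^{p\zeta}$ under $j\to j+g$. Eliminating $G$ gives a
linear differential system for $f=(f_1,\dots,f_g)$ whose coefficients depend only on
$e^{p\zeta}$. \emph{All the shifts $f(u-b\gamma)$ therefore solve the same system.} In terms of
$y_j=e^{-\kappa\zeta(j-(g+1)/2)}f_j$ the system reads
\begin{equation}
\partial_\zeta y=(\eta+\kappa LA)\,y\,,\qquad
A=\frac12\,\frac{e^{\kappa\zeta}Z+1}{e^{\kappa\zeta}Z-1}\,.
\label{ode}
\end{equation}
Here $\eta$ acts as a diagonal matrix and $(Zy)_j=y_{j+1}$ cyclically. The residue of
$\kappa A$ at $\zeta=0$ is the projector onto the vector ${\bf 1}=(1,\dots,1)$.

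Consider the determinant
\begin{equation}
W(u)=\det\big[f(u),\,f(u-(k+1)\gamma),\dots,f(u-(p-1)\gamma)\big]\,.
\label{cas}
\end{equation}
As $f(u-p\gamma)$ is a constant multiple of $f(u)$, it is formed from $g$ consecutive shifts.
The lowest exponentials in (\ref{fj}) contribute a non-zero Vandermonde determinant, so $W$ is
not identically zero. By Liouville's formula applied to (\ref{ode}), its zero at $u=0$ has
order exactly $L$.

\bigskip

Now take $\epsilon$ small and consider any joint eigenvalue that tends to (\ref{trivial}) as
$\epsilon\to0$. By the uniqueness of (\ref{fj}), the suitably normalized $Q_j$ tend to
$f_j/\phi$. For fixed generic $u$ define
\[
\chi(u')=\det\big[Q(u'),\,Q(u-(k+1)\gamma),\dots,Q(u-(p-1)\gamma)\big]
=\sum_j\nu_j(u)\,Q_j(u')\,.
\]
This solves ${\cal D}\chi=0$ and vanishes at the $g-1$ points just below $u-k\gamma$. From
$u-k\gamma$ upwards it is therefore proportional to the Green function of ${\cal D}$, and
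(\ref{fusion}) gives $\chi(u)=T_k(u)\chi(u-k\gamma)$. The equation ${\cal D}\chi=0$ at the
point $u-k\gamma$ has only two terms, and gives
\[
\phi(u)\,\chi(u-\pi)=(-1)^{g-1}\phi(u-k\gamma)\,\chi(u-k\gamma)\,.
\]
Finally, $Q_j(u-\pi)=(-1)^{k\ell}e^{-2\pi i(s_j+\epsilon_j)}Q_j(u)$. Combining these relations
with (\ref{fusion}) yields the exact identity
\begin{equation}
\tau(u)=\frac{\tau_0(u)}{\sum_j\pi_j(u)\,e^{-2\pi i\epsilon_j}}\,,\qquad
\pi_j=\frac{\nu_jQ_j}{\sum_i\nu_iQ_i}\,,
\label{exact}
\end{equation}
where
\[
\tau_0(u)=(-1)^{g-1+k\ell}e^{2\pi is_1}\prod_{b=1}^k
\left(\frac{\sin(u-b\gamma)}{\sin(u+b\gamma)}\right)^L .
\]
In particular $E=Le_\infty$ exactly at $\epsilon=0$.

Because $W$ vanishes to order exactly $L$, the denominator of $\pi_j$ is non-zero at
$u=\epsilon=0$. So the $\pi_j$ converge uniformly near $u=0$ as $\epsilon\to0$. Using
$\sum_j\pi_j=1$, one obtains
\begin{equation}
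\log\frac{\tau(u)}{\tau_0(u)}=2\pi i\sum_j\epsilon_j\,\pi_j(u)\big|_{\epsilon=0}+o(\epsilon)\,.
\label{first}
\end{equation}
Only the unperturbed solution enters on the right.

At $\epsilon=0$ the vector $\nu/(\nu\cdot f)$ is a row of the inverse of the fundamental matrix
in (\ref{cas}), so it solves the adjoint system. Thus $\pi_j=\bar y_jy_j$, where $\bar y$ is
meromorphic and
\[
\partial_\zeta\bar y=-(\eta+\kappa LA^T)\,\bar y\,,\qquad\bar y\cdot y=1\,.
\]
Since $y=O(\zeta^L)$, the vector $\bar y$ has a pole at the origin. The indicial equation then
forces $\bar y$ to begin with a multiple of $\zeta^{-L}{\bf 1}$.

Write $y$ and $\bar y$ as scalar functions times ${\bf 1}+w$ and ${\bf 1}+\bar w$, where $w$
and $\bar w$ have zero mean. Both vanish at $\zeta=0$. Let $\langle\cdot\rangle$ denote the
mean over $j$, and let $A_0=\frac12\coth(\kappa\zeta/2)$ be the eigenvalue of $A$ on ${\bf 1}$.
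Then
\begin{align}
\partial_\zeta w+\kappa L(A_0-A)\,w&=\eta({\bf 1}+w)-\langle\eta w\rangle({\bf 1}+w)\,,\nonumber\\
-\partial_\zeta\bar w+\kappa L(A_0-A^T)\,\bar w&=\eta({\bf 1}+\bar w)
-\langle\eta\bar w\rangle({\bf 1}+\bar w)\,,
\label{ricc}
\end{align}
and $g\pi_j=(1+w_j)(1+\bar w_j)/(1+\langle w\bar w\rangle)$. On vectors of zero mean,
$\kappa(A_0-A)$ and its transpose equal $1/\zeta$ plus regular terms. The lowest order of
(\ref{ricc}) gives
\[
w_j=\frac{\eta_j\,\zeta}{L+1}+O(\zeta^2)\,,\qquad
\bar w_j=\frac{\eta_j\,\zeta}{L-1}+O(\zeta^2)\,.
\]
Inserting this in (\ref{first}), I obtain
\begin{equation}
E=Le_\infty-\frac{8\pi}{g}\,\frac{L}{L^2-1}\sum_{j=1}^g\epsilon_j\eta_j+o(\epsilon)\,.
\label{slope}
\end{equation}
As a check, take $g=L=2$, $k=1$ and $z_\pm=e^{\pm i\varphi}$, with
$\varphi=\gamma(1+2\epsilon)$. Direct diagonalization gives
$E=-2(\cos\gamma+\cos\varphi)/\sin\gamma$. Its slope at $\epsilon=0$ is $4\pi/3$, as in
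(\ref{slope}).

The same equations fix the velocity. At order $\zeta^{r-1}$, eqs.~(\ref{ricc}) express $L+r$
times the $r$-th Taylor coefficient of $w$, and $L-r$ times that of $\bar w$, in terms of lower
ones. By induction on $r$ each coefficient is $O(1/L)$. Hence, coefficient by coefficient,
$\kappa Lw\to(A_0-A)^{-1}\eta{\bf 1}$ as $L\to\infty$, and similarly for $\bar w$. On an
eigenvector of $Z$ with eigenvalue $e^{2i\vartheta}\neq1$,
\[
(A_0-A)^{-1}=\sinh\kappa\zeta+2\sinh^2(\kappa\zeta/2)\coth i\vartheta\,.
\]
Transposition reverses $\vartheta$, so the second term cancels in $w+\bar w$. The part of
(\ref{first}) linear in $\epsilon$ therefore satisfies, order by order in $u$,
\begin{equation}
\lim_{L\to\infty}L\,\delta\log\tau(u)=-\frac{4\pi}{p}\,\sin(vu)\sum_j\epsilon_j\eta_j\,,\qquad
v=\frac{2p}{g}\,.
\label{sine}
\end{equation}

\section{Supersymmetry of the truncated model}

Let $G=SU(n+1)$ with $n\geq2$, and let the last basis vector of $V$ be the $SU(n)$ singlet. Put
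$K=k+1=p-n$. A site contains $j$ bosons charged under $SU(n)$ and $k-j$ singlets. I label it by
$r=K-j$, so that $1\leq r\leq K$. The conjugation of $\check R$ prescribed in \cite{nick}
replaces the density (\ref{density}) by
\[
{\cal H}'_{12}={\cal H}_{12}-i(r_1-r_2)\,.
\]

It is useful to express ${\cal H}_{12}$ through the Howe dual $U_q(sl_2)$, which moves bosons
between the two sites \cite{howe}. The integer $t$ in (\ref{density}) is its spin. Let
$E_0,F_0$ move singlets and $E_1,F_1$ move charged bosons, with $E$ moving them to the first
site. In particular $E_0$ has matrix element $\sqrt{[r_1][r_2-1]}$. The full generators are the
coproducts of these two pairs. Put $\mu=r_1-r_2$, and absorb a sign $(-1)^{\sum_iir_i}$ into
the basis. The Casimir operator, with eigenvalues $[t][t+1]$, is then
\begin{equation}
C=q^{\mu}(E_0F_0+E_1F_1)-q^{\mu+1}E_0F_1-q^{\mu-1}F_0E_1\,,
\label{casimir}
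\end{equation}
where $\mu$ is evaluated on the initial state.

Thus ${\cal H}_{12}-e_\infty={\cal P}(C)$, where ${\cal P}$ is the polynomial of degree at most
$k$ that takes the values $2\psi(t+1)$ at $[t][t+1]$ for $0\leq t\leq k$. It has a limit as
$\gamma\to\pi/p$. Indeed, two nodes $t,t'$ collide only if $t+t'+1=p$. Their difference then
has a simple zero, and $\psi(t+1)-\psi(t'+1)$ vanishes as well.

\bigskip

The operators $E_1$ and $F_1$ are built from Hecke algebra symmetrizers. The truncation with
respect to $U_q(SU(n))$ consists of evaluating them in the unitary height representation
\cite{wenzl}. A height is a configuration of $n$ particles on a circle of $p$ points, lifted to
the line. I record instead its $K$ holes, as a strictly increasing integer sequence $x_\alpha$
with $x_{\alpha+K}=x_\alpha+p$. Hole labels are taken modulo $K$.

A site with $j$ charged bosons moves $j$ distinct holes one step to the left. Pass to a frame
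in which all the holes are shifted one step to the right at each site. The site then moves the
complementary set $R$ of $r$ holes one step to the right. An orthonormal basis of the open
chain with end heights $x,z$ thus consists of the paths of heights
\[
x=x^{(0)},x^{(1)},\dots,x^{(L)}=z\,,\qquad x^{(i)}=x^{(i-1)}+1_{R_i}\,,\quad
R_i\neq\emptyset\,.
\]

Put $\omega(d)=\sqrt{[d+1]/[d]}$. In the height representation, the fused step that moves $R$
from the height $x$ is the sum over all orderings of the single moves. An ordering has weight
$([r]!)^{-1/2}\prod\omega(x_\alpha-x_\beta)$, the product running over $\alpha$ moved before
$\beta$. A step can therefore be split in two by
\begin{equation}
\Delta_{r',r''}|R\rangle=\sum_{\substack{R'\sqcup R''=R\\ |R'|=r'}}\;
\prod_{\alpha\in R',\,\beta\in R''}\omega(x_\alpha-x_\beta)\;|R',R''\rangle\,.
\label{split}
\end{equation}
The coefficient vanishes exactly when the intermediate height would have two holes at the same
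point. The splitting is visibly coassociative.

Allow empty steps for the moment, and define
$E=(\Delta_{r_1,1}^\dagger\otimes1)(1\otimes\Delta_{1,r_2-1})$ and $F=E^\dagger$. The standard
relations among Hecke symmetrizers \cite{howe} are
\begin{gather}
\Delta_{r',r''}^\dagger\Delta_{r',r''}=\frac{[r'+r'']!}{[r']!\,[r'']!}\,,\qquad
EF-FE=[r_1-r_2]\,,\nonumber\\
(\Delta_{r_1,d}^\dagger\otimes1)(1\otimes\Delta_{d,r_2-d})=\frac{E^d}{[d]!}\,.
\label{webs}
\end{gather}
They involve symmetrizers on at most $K+1<p$ strands, so they hold at $\gamma=\pi/p$.

The operator $E$ transfers a hole $\alpha\in R_2\setminus R_1$ to $R_1$. A hole
$\beta\in R_1\cap R_2$ contributes the factor
$\omega(x_\alpha-x_\beta-1)\,\omega(x_\beta-x_\alpha)=1$, so the amplitude is
\[
\prod_{\beta\in R_2\setminus R_1,\ \beta\neq\alpha}\omega(x_\alpha-x_\beta)
\prod_{\beta\in R_1\setminus R_2}\omega(x_\beta-x_\alpha)\,.
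\]
The operators $E_1,F_1$ are given by the same construction with $x\to-x$ and with the $R_i$
replaced by their complements. These two changes together leave the amplitude invariant and
reverse the direction of transfer. Hence
\begin{equation}
F_1=E\,,\qquad E_1=F\,.
\label{dual}
\end{equation}

\bigskip

I now define the supercharge. Let $N_r=\prod_{d=1}^{r-1}(\sin d\gamma)^{1/2}$ and
\begin{equation}
\lq=\sum_{r',r''\geq1}\frac{N_{r'}N_{r''}}{N_{r'+r''}}\,\Delta_{r',r''}\,,\qquad
{\cal Q}=\sum_{i=1}^L(-1)^i\lq_i\,.
\label{charge}
\end{equation}
It raises $L$ by one and preserves the end heights. Coassociativity gives ${\cal Q}^2=0$. In
the anticommutator the terms acting on disjoint sites cancel, leaving
\[
\{{\cal Q},{\cal Q}^\dagger\}=\sum_{i=1}^L(\lq^\dagger\lq)_i+\sum_{i=1}^{L-1}
\Big(\lq\lq^\dagger-(\lq^\dagger\otimes1)(1\otimes\lq)
-(1\otimes\lq^\dagger)(\lq\otimes1)\Big)_{i,i+1}.
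\]
From (\ref{webs}) one finds
\[
\lq^\dagger\lq=\sum_{d=1}^{r-1}\frac{\sin r\gamma}{\sin d\gamma\,\sin(r-d)\gamma}=2\psi(r)\,,
\qquad
(\lq^\dagger\otimes1)(1\otimes\lq)=\sum_{d\geq1}\frac{X^d}{\sin d\gamma}\,.
\]
Here $X=E\,([r_1][r_2-1])^{-1/2}$ for $r_2\geq2$, and $X=0$ for $r_2=1$. I shall prove that
\begin{equation}
{\cal P}(C)=\psi(r_1)+\psi(r_2)+i(r_1-r_2)+\lq\lq^\dagger
-\sum_{d\geq1}\frac{X^d+X^{\dagger d}}{\sin d\gamma}\,.
\label{local}
\end{equation}
Summing (\ref{local}) over the bonds gives the result announced in the introduction:
\begin{equation}
\{{\cal Q},{\cal Q}^\dagger\}=\sum_{i=1}^{L-1}\big({\cal H}'_{i,i+1}-e_\infty\big)
+\psi(r_1)+\psi(r_L)\,.
\label{susy}
\end{equation}
In particular this Hamiltonian is hermitian and non-negative, and all its positive levels are
paired between neighbouring lengths.

To prove (\ref{local}), fix the outer heights of the two sites, and hence $r=r_1+r_2$. By
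(\ref{webs}) the two-step paths form a unitary $U_q(sl_2)$ module with weights bounded by
$K<p-1$. It splits into orthogonal strings, on each of which $\nu\leq r_1\leq r-\nu\leq K$ for
some integer $\nu\geq0$. With $a=r_1-\nu$ and $b=r_2-\nu$ one has
$E|a,b\rangle=\sqrt{[a+1][b]}\,|a+1,b-1\rangle$. The strings with $\nu=0$ are spanned by the
vectors $\Delta_{r_1,r_2}|R\rangle$, and $\lq^\dagger$ annihilates all the others.

Suppose first that $\nu\geq1$. By (\ref{casimir}) and (\ref{dual}), $C$ is the symmetric
tridiagonal matrix
\begin{align}
\langle a,b|C|a,b\rangle&=q^{a-b}\big([a+\nu][b+\nu-1]+[a][b+1]\big)\,,\nonumber\\
\langle a+1,b-1|C|a,b\rangle&=-q^{a-b+1}\sqrt{[a+1][b][a+\nu][b+\nu-1]}\,,
\label{tri}
\end{align}
where I used $[x][y-1]-[x-1][y]=[y-x]$. On this string $X$ acts as
\[
X_\nu|a,b\rangle=\sqrt{\frac{[a+1][b]}{[a+\nu][b+\nu-1]}}\;|a+1,b-1\rangle\,.
\]
The claim is that ${\cal P}(C)$ equals
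\begin{equation}
H_\nu=\psi(a+\nu)+\psi(b+\nu)+i(a-b)-\sum_{d\geq1}\frac{X_\nu^d+(X_\nu^T)^d}{\sin d\gamma}\,.
\label{harm}
\end{equation}
Such expressions are familiar from rank-one chains \cite{bytsko}; here is a direct proof. It
suffices to treat generic $\gamma$ and then let $\gamma\to\pi/p$. Consider all values of
$B=a+b$ together, and define
\begin{align*}
S^+|a,b\rangle={}&q^{-b-\nu/2}\sqrt{[a+1][a+\nu]}\,|a+1,b\rangle\\
&+q^{a+\nu/2}\sqrt{[b+1][b+\nu]}\,|a,b+1\rangle\,.
\end{align*}
Let $S^-$ be its transpose. The identity $q^{-y}[x]+q^{x}[y]=[x+y]$ gives
\begin{equation}
C=[B+\nu-1][B+\nu]-S^+S^-=[B+\nu][B+\nu+1]-S^-S^+\,,
\label{cs}
\end{equation}
so $C$ commutes with $S^+$.

Next I check that $H_\nu$ commutes with $S^+$. Rescale the basis so that the square roots in
$S^+$ disappear. Then $X_\nu$ has matrix element $[b]/[a+\nu]$. For $1\leq d\leq b$, the
element of $[H_\nu,S^+]$ from $(a,b)$ to $(a+d+1,b-d)$ is proportional to
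\[
q^{-b-\nu/2}\,\frac{[a+\nu]-q^d[a+\nu+d]}{[d]}
+q^{a+\nu/2}\,\frac{[b+1]-q^{d+1}[b-d]}{[d+1]}\,.
\]
The two terms are $\mp q^{a-b+d+\nu/2}$, and they cancel. For $d=0$ the condition is that the
diagonal part of $H_\nu$ increase by $q^{a+\nu}/\sin(a+\nu)\gamma=\cot(a+\nu)\gamma+i$ under
$a\to a+1$, which it does. The remaining elements follow from the symmetry
$a\leftrightarrow b$, $q\to q^{-1}$. Being a symmetric matrix, $H_\nu$ also commutes with
$S^-$, and hence with $C$.

The map $S^+$ is injective. So level $B$ inherits the joint spectrum of level $B-1$ and
acquires one new pair of eigenvalues. For $C$ the new one is $[B+\nu-1][B+\nu]$, by (\ref{cs}).
For $H_\nu$ it is the difference of the traces on the two levels, namely $2\psi(B+\nu)$. This
pair corresponds to $t=B+\nu-1\leq k$. For generic $\gamma$ the eigenvalues of $C$ are
distinct, so $H_\nu={\cal P}(C)$. This proves (\ref{local}) for $\nu\geq1$.

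On a string with $\nu=0$ the physical states have $r_1,r_2\geq1$. Relabel them by $a=r_1-1$ and
$b=r_2-1$. Then $C$ is again (\ref{tri}), now with $\nu=2$ and with the roles of $E_0$ and $E$
exchanged. Hence ${\cal P}(C)=H_2$. The element of $X^d$ is
$([r_1+d][r_2]/[r_1][r_2-d])^{1/2}$, and that of $X_2^d$ is its reciprocal. The element of
$(X^d-X_2^d)/\sin d\gamma$ is therefore
\[
\frac{\sin r\gamma}{\sqrt{\sin r_1\gamma\,\sin r_2\gamma\,\sin(r_1+d)\gamma\,\sin(r_2-d)\gamma}}\,.
\]
By (\ref{webs}) and (\ref{charge}) this is precisely the element of $\lq\lq^\dagger$. For $d=0$
the same expression equals $\cot r_1\gamma+\cot r_2\gamma$, which is the difference between the
$\psi$ terms of $H_2$ and those of (\ref{local}). This completes the proof of (\ref{susy}).

\bigskip

It remains to find the zero-energy states, that is, the cohomology of ${\cal Q}$. Let
$(\Pi x)_\alpha=x_{\alpha+1}$, and write $L=t(n+1)+j$ with $0\leq j\leq n$. I shall show that
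there is exactly one zero-energy state if
\begin{equation}
(\Pi^tx)_\alpha\leq z_\alpha<(\Pi^tx)_{\alpha+1}\ \text{ for all }\alpha\,,\qquad
\sum_{\alpha=1}^K\big(z_\alpha-(\Pi^tx)_\alpha\big)=j\,,
\label{zero}
\end{equation}
and none otherwise. The mechanism is the ``almost Koszul'' periodicity of \cite{bbk}; I give
the argument in the form needed here.

Rescale each step $(x,R)$ of a path by
$N_r\prod_{\alpha\in R}\prod_{\beta\neq\alpha}|\sin\gamma(x_\alpha-x_\beta)|^{1/2}$. This turns
every non-zero coefficient of $\lq$ into $1$. Let ${\cal A}$ be the algebra spanned by the
pairs of heights $(y,z)$ with all $z_\alpha-y_\alpha\in\{0,1\}$. The product $(y,z)(z,z')$ is
$(y,z')$ if this pair is allowed, and all other products vanish. The transpose of the rescaled
${\cal Q}$ is the differential of the reduced bar complex of ${\cal A}$. The number of
zero-energy states is thus $\dim{\rm Tor}^{\cal A}_L({\cal S}_x,{\cal S}_z)$, where
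${\cal S}_x$ is the one-dimensional module at $x$.

Let $P_j$ be the projective module spanned by the pairs $(y,z)$ with
$x_\alpha\leq y_\alpha<x_{\alpha+1}$ and $\sum_{\alpha=1}^K(y_\alpha-x_\alpha)=j$. Here
$0\leq j\leq n$. Define a module map $P_j\to P_{j-1}$ by
\[
(y,z)\mapsto\sum_{\alpha=1}^K(-1)^{\sum_{1\leq\beta<\alpha}(y_\beta-x_\beta)}\,(y-1_\alpha,z)\,,
\]
where pairs that are not allowed are dropped. For fixed $z$, each $y_\alpha$ ranges
independently over $\{z_\alpha-1,z_\alpha\}\cap[x_\alpha,x_{\alpha+1}-1]$. One therefore has a
tensor product of $K$ complexes of dimension at most two, and a factor of dimension two is
acyclic.

Homology thus requires $z_\alpha\in\{x_\alpha,x_{\alpha+1}\}$ for every $\alpha$. As $z$ is
strictly increasing and periodic, this means either $z=x$, in degree $0$, or $z=\Pi x$, in
degree $n$. So the sequence
\[
0\to{\cal S}_{\Pi x}\to P_n\to\cdots\to P_0\to{\cal S}_x\to0
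\]
is exact. Splicing these sequences for $x,\Pi x,\Pi^2x,\dots$ gives a projective resolution of
${\cal S}_x$. Every map in it multiplies by non-empty steps, so it is minimal. Its $L$-th term
has one generator for each $z$ satisfying (\ref{zero}), which proves the claim.

\section{The continuum model}

The results so far are statements about finite matrices. To compare them with the coset model I
use the usual dictionary \cite{cardy}, as in \cite{maas}. A spinless state should contribute
\[
\frac{2\pi}{L}\,\sin(vu)\Big(\Delta+\overline\Delta-\frac{c}{12}\Big)
\]
to $\log\tau(u)$. Eq.~(\ref{sine}) has this form and identifies $v$. The eigenvalue $\tau_0$
has no correction at all, as befits a Ramond ground state.

The Ramond ground states of (\ref{coset}) are labelled by a level $k$ weight $\Lambda$ and a
Weyl group element $w$ for which $w(\Lambda+\rho_G)$ is $H$-dominant \cite{lvw}. The
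corresponding twist, after spectral flow by $\theta$, is
\begin{equation}
M(\theta)=q^{\,2\left(w(\Lambda+\rho_G)-2\theta(\rho_G-\rho_H)\right).h}\,.
\label{flow}
\end{equation}
For $\Lambda=0$ and $w=1$ this runs from the topological twist $q^{2\rho_G.h}$ at $\theta=0$ to
the Neveu-Schwarz twist $q^{2\rho_H.h}$ of \cite{maas} at $\theta=\frac12$. For a Ramond ground
state with left and right charges equal to $J$, spectral flow gives
\begin{equation}
\Delta+\overline\Delta-\frac{c}{12}=2J\theta+\frac c3\,\theta^2\,.
\label{sf}
\end{equation}

Let $I$ be the set of those $j$ for which $s_j$ occupies one of the first $m$ places of
$w(\Lambda+\rho_G)$. Then (\ref{flow}) has $\epsilon_j=-n\theta$ for $j\in I$ and
$\epsilon_j=m\theta$ otherwise. Eq.~(\ref{slope}) becomes (\ref{main}), with
\begin{align}
J=\frac gp\sum_{j\in I}\eta_j
&=\sum_{j\in I,\ i\notin I}\Big(\frac{s_j-s_i}{p}-\frac12\,{\rm sgn}(j-i)\Big)\nonumber\\
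&=\frac{2(\rho_G-\rho_H).w(\Lambda+\rho_G)}{p}+l(w)-\frac{mn}{2}\,.
\label{lvw}
\end{align}
Here $l(w)$ is the length of $w$, the number of pairs in the sum with $j<i$. The last
expression is the charge found in \cite{lvw}, up to the overall sign convention.

There is a simple way to read (\ref{lvw}). Place the $s_j$ on a circle of $p$ points, leaving
$k$ points empty. The term $(i,j)$ is $1/2p$ times the number of points on the arc from $s_i$
to $s_j$ minus the number on the opposite arc. The contributions of occupied points cancel in
pairs. So $J=(2{\cal N}-kmn)/2p$, where ${\cal N}$ counts the triples
$(s_i,\text{ empty point},\,s_j)$, $i\notin I$, $j\in I$, that are in positive cyclic order.

The smallest value, ${\cal N}=0$, occurs for $\Lambda=0$, $w=1$. That state flows to the
vacuum, so its charge is $-c/6$. Setting $\theta=\frac12$ in (\ref{sf}) then gives
\begin{equation}
c=\frac{3kmn}{k+m+n}\,,\qquad\Delta=\overline\Delta=\frac{{\cal N}}{2(k+m+n)}\,.
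\label{weights}
\end{equation}
These are the central charge and the weights of all the chiral primary fields of (\ref{coset}),
and their symmetry in $k,m,n$ is manifest. No extrapolation in $L$ is needed: the chain with
$L=g$ already contains the same numbers. For $k=1$ one has $\eta_j=-s_j/g$, and the large $L$
limit of (\ref{slope}) agrees with the derivative of the twist-dependent central charge of
\cite{maas}.

\medskip

The open chain provides a separate check, which involves neither $v$ nor the Bethe Ansatz. By
(\ref{zero}), a zero-energy state of length $L=t(n+1)+j$ has $\sum_ir_i=tp+j$. Each combination
$L-{\rm const}\cdot\sum_ir_i$ is conserved and gives ${\cal Q}$ charge one. Only
\[
{\cal F}=\sum_{i=1}^L\Big(1-\frac{n+1}{p}\,r_i\Big)
\]
stays bounded on the zero-energy states, where it takes the values $jk/p$ with $0\leq j\leq n$.
These span an interval of length $nk/p$. The charges of Ramond ground states span an interval
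of length $c/3$, and (\ref{weights}) with $m=1$ gives exactly $c/3=nk/p$.

\section{Conclusion}

For every grassmannian coset, at every level, the lattice model has an exactly known eigenvalue
for each Ramond ground state. Its response to spectral flow reproduces the $U(1)$ charge at
every length, up to the universal factor $L^2/(L^2-1)$. This extends the test of \cite{maas} to
all levels and to the whole chiral spectrum, and removes the string hypothesis from it. For
$SU(n+1)_k/U(n)$ the truncated model has an exact $N=2$ supersymmetry on the lattice, and its
zero-energy states are known completely.

Some limitations should be stated. The passage from (\ref{main}) to (\ref{weights}) uses the
conformal dictionary. I have not computed the energy at finite $\theta$, nor proved that the
whole spectrum converges to that of the coset. For $m,n\geq2$, the supersymmetric chain that
belongs to the level-one coset is the fused chain of its level-rank dual, and no supercharge is
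claimed for the unfused chain. Finally, only $G=SU(g)$ has been treated. An analogue of
(\ref{ode}) for the other simply laced groups would extend (\ref{main}) to their hermitian
symmetric spaces.

\end{document}
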